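\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sup}{Sup}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathfrak N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
\newcommand{\av}[1]{\langle #1\rangle}

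\begin{document}

\title[Sharp $BMO$ estimates for the elliptic kernel]
{Sharp $BMO$ estimates for the elliptic kernel of Dahlberg-Kenig-Pipher operators in chord-arc domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be the elliptic kernel, with pole at infinity, of an operator $-\divg(A\nabla)$ in a chord-arc domain with unit normal $\nu$. Let $\cN$ be the Carleson norm of the square of the $L^1$ mean oscillation of $A$ on Whitney balls. We prove, with no smallness assumption, that
$\|\log k\|_{BMO}\le C(\|\nu\|_{BMO}+\cN^{1/2}+\cN)$.
For Reifenberg flat chord-arc domains we prove the converse estimate
$\|\nu\|_{BMO}\le C(\|\log k\|_{BMO}+\cN^{1/2})$.
The powers in the first estimate are optimal, and $L^1$ cannot be replaced by any $L^p$ with $p<1$. This gives the sharp form of the small $A_\infty$ theorem of David, Li and Mayboroda, under a weaker condition on the coefficients. It also extends to these operators the theorem of Kenig and Toro that $\log k\in VMO$ if and only if $\nu\in VMO$.
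\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The elliptic measure of a Dahlberg-Kenig-Pipher (DKP) operator in a chord-arc domain is $A_\infty$ with respect to the surface measure \cite{KP,DJ}. David, Li and Mayboroda \cite{DLM2} proved a small constant version of this fact: the logarithm of the elliptic kernel $k$ is as small as one wishes in $BMO$ when the boundary is a chord-arc surface with small enough constant and the coefficients have a small enough weak DKP norm $\cN(A)$. Their proof is by contradiction and gives no rate. In this paper we find the exact rate, weaken the condition on the coefficients, remove the smallness assumptions, and prove a converse.

We first recall what is known in the half-space. Dindo\v s, Petermichl and Pipher \cite{DPP} showed that a small Carleson norm gives reverse H\"older inequalities with large exponents. Bortz, Toro and Zhao \cite{BTZ1} combined the Green function estimates of \cite{DLM1} with the characterization of $A_\infty$ by Fefferman, Kenig and Pipher \cite{FKP}, and proved that $\log k\in VMO$ under the vanishing weak DKP condition. Bortz, Egert and Saari \cite{BES} made that characterization quantitative, which yields $\|\log k\|_{BMO}\le C\cN(A)^{1/4}$ for small $\cN(A)$. They suspected that the fourth root in their theorem on weights should be a square root. We obtain the power $1/2$ for the elliptic kernel, in every chord-arc domain.

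For rough domains the model is the theorem of Kenig and Toro \cite{KT1,KT2,KT3}: for the Laplacian in a sufficiently flat chord-arc domain, $\log k\in VMO$ if and only if the unit normal lies in $VMO$. The implication from the normal to the kernel was extended to H\"older coefficients in \cite{BTZ2}. We prove both implications for DKP operators, in the form of linear estimates. We have not found the resulting equivalence of norms in the literature, even for the Laplacian.

Let us give the definitions. Throughout, $d\ge2$ and $\Omega\subset\R^{d+1}$ is a domain with unbounded boundary $\Gamma$. We set $\sigma=\mathcal H^d|_\Gamma$, $\delta(X)=\dist(X,\Gamma)$, and $\Delta(x,r)=\Gamma\cap B(x,r)$ for $x\in\Gamma$.

\begin{defi}[Chord-arc domains, flatness]
We say that $\Omega$ is \emph{chord-arc} if it is NTA (it satisfies the two-sided corkscrew and the Harnack chain conditions of \cite{JK} at all scales) and $\Gamma$ is Ahlfors regular, that is, $\sigma(\Delta(x,r))\approx r^d$. We say that $\Omega$ is \emph{$\kappa$-Reifenberg flat} if for all $x\in\Gamma$ and $r>0$ there is a unit vector $e$ such that $\Omega$ contains the points $X\in B(x,r)$ with $(X-x)\cdot e>\kappa r$, and none of those with $(X-x)\cdot e<-\kappa r$.
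\end{defi}

A chord-arc domain has an inner unit normal $\nu$ at $\sigma$-almost every point, and $\nabla\1_\Omega=\nu\,\sigma$ in the sense of distributions.

We consider $L=-\divg(A\nabla)$, where $A$ is real, measurable, possibly not symmetric, and \emph{$\mu_0$-elliptic}: $|A\xi|\le\mu_0|\xi|$ and $A\xi\cdot\xi\ge\mu_0^{-1}|\xi|^2$. We denote by $\omega$ its elliptic measure with pole at infinity (see Section \ref{Sprel}), and set $k=d\omega/d\sigma$.

\begin{defi}[The $L^p$ DKP conditions]
For $0<p\le\infty$, with the usual change when $p=\infty$, set
\[
\alpha_p(X)=\inf_{A_0}\Big(\fint_{B(X,\delta(X)/10)}|A-A_0|^p\Big)^{1/p},
\]
where $A_0$ runs over the constant matrices, and
\[
\cN_p(A)=\sup_{r>0}\ \sup_{x\in\Gamma}\ r^{-d}\int_{\Omega\cap B(x,r)}\alpha_p(X)^2\,\frac{dX}{\delta(X)}.
\]
\end{defi}

The weak DKP norm $\cN(A)$ of \cite{DLM2} is the Carleson norm built from the $L^2$ oscillation of $A$ on the boxes $\{Y\in\Omega\cap B(x,r):\delta(Y)\ge r/2\}$. Such a box contains $B(X,\delta(X)/10)$ when $|x-X|<1.1\,\delta(X)$ and $1.2\le r/\delta(X)\le1.8$. Hence
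\[
\cN_1(A)\le\cN_2(A)\le C\cN(A).
\]
The $L^1$ condition is strictly weaker than the $L^2$ condition. Indeed, if $A=(1+\1_E)I$ and $E$ fills a small proportion $\vartheta$ of a Whitney ball, then $\alpha_1\approx\vartheta$, whereas $\alpha_2\approx\vartheta^{1/2}$.

We set $\|f\|_{BMO}=\sup_{r>0}\sup_{x\in\Gamma}\fint_{\Delta(x,r)}|f-\fint_{\Delta(x,r)}f\,d\sigma|\,d\sigma$. The quantities $\|f\|_{BMO_0}$ and $\cN_p^0(A)$ are obtained by replacing $\sup_{r>0}$ with $\limsup_{r\to0}$. Thus $f\in BMO$ lies in $VMO$ when $\|f\|_{BMO_0}=0$. Here is our first result.

\begin{thm}\label{Tmain}
Let $\Omega$ be chord-arc, and let $A$ be $\mu_0$-elliptic with $\cN_1(A)<\infty$. Then $\omega\in A_\infty(\sigma)$ and
\begin{equation}\label{main}
\|\log k\|_{BMO}\le C\big(\|\nu\|_{BMO}+\cN_1(A)^{1/2}+\cN_1(A)\big),
\end{equation}
where $C$ depends only on $d$, $\mu_0$ and the chord-arc constants. The same estimate holds with $BMO_0$ and $\cN_1^0$ in place of $BMO$ and $\cN_1$.
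\end{thm}

Following \cite{DLM2}, we write $\Gamma\in CASSC(\eps)$ when $\Gamma$ is closed and unbounded, and for all $x\in\Gamma$ and $r>0$ there is an $\eps$-Lipschitz graph $G_{x,r}$ that meets $B(x,r/2)$ and satisfies $\mathcal H^d((\Gamma\triangle G_{x,r})\cap B(x,r))\le\eps r^d$.

\begin{cor}\label{Ccassc}
There are $\eps_0=\eps_0(d)>0$ and $C=C(d,\mu_0)$ with the following property. If $\Gamma\in CASSC(\eps)$ with $\eps\le\eps_0$, $\Omega$ is a component of $\R^{d+1}\sm\Gamma$, and $A$ is $\mu_0$-elliptic, then
\begin{equation}\label{smallA}
\Big|\frac{\omega(E)}{\omega(\Delta)}-\frac{\sigma(E)}{\sigma(\Delta)}\Big|\le C\big(\eps+\cN_1(A)^{1/2}\big)
\end{equation}
for every surface ball $\Delta$ and every Borel set $E\subset\Delta$.
\end{cor}

The main theorem of \cite{DLM2} says that the left-hand side of \eqref{smallA} tends to $0$, uniformly, as $\eps+\cN(A)\to0$. Our second result is the converse of Theorem \ref{Tmain}.

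\begin{thm}\label{Tconv}
There is $\kappa_0=\kappa_0(d,\mu_0)>0$ such that if $\Omega$ is chord-arc and $\kappa_0$-Reifenberg flat, and $A$ is $\mu_0$-elliptic with $\cN_1(A)<\infty$, then
\begin{equation}\label{conv}
\|\nu\|_{BMO}\le C\big(\|\log k\|_{BMO}+\cN_1(A)^{1/2}\big),
\end{equation}
where $C$ depends only on $d$, $\mu_0$ and the Ahlfors regularity constant. The same estimate holds with $BMO_0$ and $\cN_1^0$ in place of $BMO$ and $\cN_1$.
\end{thm}

The two theorems together give the following.

\begin{cor}
Let $\Omega$ and $A$ be as in Theorem \ref{Tconv}. If $\cN_1(A)\le1$, then
\[
\|\log k\|_{BMO}+\cN_1(A)^{1/2}\approx\|\nu\|_{BMO}+\cN_1(A)^{1/2}.
\]
If $\cN_1^0(A)=0$, then $\log k\in VMO$ if and only if $\nu\in VMO$.
\end{cor}

It is well known that flatness cannot be dropped from Theorem \ref{Tconv}; see \cite{KT2,AMT}. For instance, the Laplacian in the cone $\{(z,t)\in\R^3\times\R:|t|<|z|\}$ has the Green function $(|z|^2-t^2)/|z|$, and $k$ is constant.

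The dependence on the geometry in \eqref{main}, \eqref{smallA} and \eqref{conv} is sharp. For the Laplacian in $\{(z,t):t>\eps|z_1|\}$ we have $k=c|z_1|^s$ with $s=\pi/(\pi-2\arctan\eps)-1$, so that $\|\log k\|_{BMO}\approx\|\nu\|_{BMO}\approx\eps$. The next theorem concerns the dependence on the coefficients.

\begin{thm}\label{Tsharp}
Let $\Omega=\R^{d+1}_+$ and $N>0$.
\begin{enumerate}
\item[(i)] There is a $2$-elliptic $A$ with $\cN_\infty(A)\le N$ and $\|\log k\|_{BMO}\ge c(N^{1/2}+N)$, where $c=c(d)>0$.
\item[(ii)] For each $p\in(0,1)$ there is a $2$-elliptic $A$, with $\cN_p(A)\le N$ and $\cN^0_p(A)=0$, for which $\omega$ is not absolutely continuous with respect to $\sigma$.
\end{enumerate}
\end{thm}

We do not approximate $\Omega$ by Lipschitz domains. Instead we measure the oscillation of $\omega$ and $\nu$ on each ball by duality with smooth functions, in the spirit of Tolsa's $\alpha$-numbers \cite{To} and Wilson's intrinsic square function \cite{Wi}, and prove linear inequalities between these numbers. The route from the coefficients to the Green function, and from there to a Carleson condition on $\omega$, is that of \cite{DLM1,BTZ1} in the half-space. For the classical DKP condition, Green function estimates in chord-arc domains are in \cite{FLM}. Oscillations in $L^1$ were used by Dong and Kim \cite{DK} under a Dini condition. The proof of the converse has two parts. The first is an improvement of flatness by linearization, as in the one-phase problem \cite{AC,DS}. It leaves an error that records the oscillation of the density of $\sigma$. The second is a martingale inequality, which shows that this error is small in a suitably weighted norm.

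Section \ref{Sprel} contains the preliminaries, and Section \ref{Sgeom} controls the flatness of $\Omega$ by the oscillation of $\nu$. We prove Theorem \ref{Tmain} in Section \ref{SGreen}, Corollary \ref{Ccassc} in Section \ref{Scassc}, Theorem \ref{Tconv} in Section \ref{Sconv}, and Theorem \ref{Tsharp} in Section \ref{Sex}. Two lemmas that do not involve the equation are proved in Sections \ref{Sbmo} and \ref{Smart}.

\section{Green functions, Carleson norms and weak oscillations}\label{Sprel}

\subsection{The pole at infinity}
Let $\Omega$ be chord-arc. We use the following classical facts; see \cite{CFMS,JK,Ke}, \cite[Section 3]{KT2} and \cite[Section 2]{DLM2}. Up to a constant factor, there is a unique positive solution $U$ of $\divg(A^\top\nabla U)=0$ in $\Omega$ that vanishes continuously on $\Gamma$. Its extension by $0$ lies in $W^{1,2}_{\rm loc}(\R^{d+1})$, and $\omega$ is the measure on $\Gamma$ defined by
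\begin{equation}\label{Riesz}
\int\phi\,d\omega=-\int A^\top\nabla U\cdot\nabla\phi\,dX\qquad\text{for }\phi\in C^1_c(\R^{d+1}).
\end{equation}
Set $M(x,r)=\sup_{B(x,r)}U$. There are $C\ge1$ and $\gamma\in(0,1/2]$, which depend only on $d$, $\mu_0$ and the NTA constants, such that for $x\in\Gamma$ and $0<s\le r$,
\begin{equation}\label{Mfacts}
\begin{gathered}
M(x,2r)\le C\fint_{B(x,r)}U,\qquad M(x,s)\le C(s/r)^\gamma M(x,r),\\
C^{-1}r^{d-1}M(x,r)\le\omega(\Delta(x,r))\le Cr^{d-1}M(x,r).
\end{gathered}
\end{equation}
In particular $\omega$ is doubling. By \eqref{Mfacts} and Ahlfors regularity, there is $C_1$ such that for $x\in\Gamma$ and $0<s\le r$,
\begin{equation}\label{D}
\sigma(\Delta(x,2r))\le C_1\sigma(\Delta(x,r)),\qquad
\frac{\omega(\Delta(x,s))}{\sigma(\Delta(x,s))}\le C_1\Big(\frac rs\Big)^{1-\gamma}\frac{\omega(\Delta(x,r))}{\sigma(\Delta(x,r))}.
\end{equation}

From now on, $C$, $c$ and the constants in $O(\cdot)$ and $\approx$ depend only on $d$, $\mu_0$, the NTA constants and $C_1$. We write $C_*$ for constants that may also depend on the Ahlfors regularity constant. This distinction serves only to make $\kappa_0$ independent of that constant. We fix a large number $K$, depending on $d$ and the NTA constants, and we set $\theta(x,r)=r^{-d}\sigma(\Delta(x,r))$.

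\subsection{Carleson norms}
We prove the $BMO$ and $BMO_0$ estimates together, so the text has two readings. In the \emph{global reading}, $\Sup F=\sup_{r>0}\sup_{x\in\Gamma}F(x,r)$. In the \emph{asymptotic reading}, $\Sup F=\limsup_{r\to0}\sup_{x\in\Gamma}F(x,r)$, the symbols $BMO$ and $\cN_1$ stand for $BMO_0$ and $\cN_1^0$, and inequalities such as \eqref{D} and \eqref{slow} are needed only for small $r$, uniformly in $x$. For $f\ge0$ on $\Gamma\times(0,\infty)$, set
\[
\|f\|^2=\Sup\Big[f(x,r)^2+\fint_{\Delta(x,r)}\int_0^rf(y,s)^2\,\frac{ds}s\,d\sigma(y)\Big].
\]
Let $0<\eta\le\gamma/10$. A function $\Theta$ on $\Gamma\times(0,\infty)$ is a \emph{slow weight} if it lies between two positive constants and
\begin{equation}\label{slow}
\Big|\log\frac{\Theta(y,s)}{\Theta(x,r)}\Big|\le\eta\Big(1+\log\frac rs\Big)\qquad\text{for }|x-y|\le r,\ 0<s\le r.
\end{equation}
We shall require in Section \ref{Smart} that $\eta$ be small in terms of $d$ and $C_1$. Only $\Theta=1$ is needed for Theorem \ref{Tmain}. Define
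\begin{gather*}
\cA_tf(x,r)=\Big(\fint_{\Delta(x,Kr)}f(y,tr)^2d\sigma(y)\Big)^{1/2}\quad(0<t\le K),\\
\cD_tf(x,r)=f(x,tr)\quad(t\ge1),\qquad \cT f=f+\sum_{m\ge0}2^{-\gamma m}\cA_{2^{-m}}f.
\end{gather*}

\begin{lem}\label{Lav}
For every slow weight $\Theta$,
\[
\|\Theta\cA_tf\|\le Ct^{-\eta}\|\Theta f\|,\qquad\|\Theta\cD_tf\|\le Ct^{1/2}\|\Theta f\|,\qquad\|\Theta\cT f\|\le C\|\Theta f\|.
\]
\end{lem}

\begin{proof}
By \eqref{slow}, $\Theta\cA_tf\le Ct^{-\eta}\cA_t(\Theta f)$ and $\Theta\cD_tf\le Ct^\eta\cD_t(\Theta f)$. For $s\le r$, Fubini's theorem and doubling give
\[
\int_{\Delta(x,r)}\cA_tf(y,s)^2d\sigma(y)\le C\int_{\Delta(x,2Kr)}f(y,ts)^2d\sigma(y),
\]
so $\|\cA_tf\|\le C\|f\|$. Also $\|\cD_tf\|^2\le(2+\log t)\|f\|^2$. This proves the first two estimates. The third follows by summation. This is legitimate in both readings, because the bound for $\cA_t$ at scale $r$ uses only scales up to $2Kr$.
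\end{proof}

\begin{rem}\label{Rabs}
Suppose that $f$ is bounded and $f\le\mathcal Sf+g$ everywhere, where $\mathcal S$ is $C_0\rho\,\cA_\rho$ or $C_0\rho\,\cD_{1/\rho}$ and $\rho$ is small in terms of $C_0$. Iteration gives $f\le\sum_{m\ge0}\mathcal S^mg$. So if $\|g\|$ is finite in the global reading, then so is $\|f\|$. We can then absorb $\mathcal Sf$, in either reading, and get $\Sup f\le2\Sup g$ and $\|\Theta f\|\le2\|\Theta g\|$ for every slow weight.
\end{rem}

\subsection{Weak oscillations}
Let $\cF(x,r)$ be the set of $\phi\in C^2_c(B(x,r))$ with $|\phi|+r|\nabla\phi|+r^2|\nabla^2\phi|\le1$, and let $\cF_0(x,r)$ be the subset where $\int\phi\,d\sigma=0$. Fix $\chi\in C_c^\infty(B(0,1))$ with $\1_{B(0,1/2)}\le\chi\le1$, and put $\chi_{x,r}=\chi((\cdot-x)/r)$. For a real or vector-valued measure $\mu$ on $\Gamma$, set
\[
\av\mu_{x,r}=\frac{\int\chi_{x,r}\,d\mu}{\int\chi_{x,r}\,d\sigma},\qquad
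w_\mu(x,r)=\frac1{\sigma(\Delta(x,r))}\sup_{\psi\in\cF_0(x,r)}\Big|\int\psi\,d\mu\Big|.
\]
We identify a function $f$ with the measure $f\sigma$, and we put $\wh w_\omega(x,r)=w_\omega(x,r)/\av\omega_{x,r}$.

Two properties follow at once from the definition. First, $w_\mu(y,s)\le Cw_\mu(x,r)$ when $B(y,s)\subset B(x,r)$ and $s\approx r$. Second, if $\phi,\tilde\phi\in\cF(x,r)$ and $\int\tilde\phi\,d\sigma\ge c\,\sigma(\Delta(x,r))$, then
\begin{equation}\label{W}
\Big|\int\phi\,d\mu-\frac{\int\tilde\phi\,d\mu}{\int\tilde\phi\,d\sigma}\int\phi\,d\sigma\Big|\le C\sigma(\Delta(x,r))\,w_\mu(x,r).
\end{equation}

By the John-Nirenberg inequality, if $\|\log k\|_{BMO}<\eps\le1/C_*$, then
\begin{equation}\label{JN}
\fint_\Delta\Big|k\,\exp\Big(-\fint_\Delta\log k\,d\sigma\Big)-1\Big|^2d\sigma\le C_*\eps^2
\end{equation}
for all surface balls $\Delta$ (all small ones in the asymptotic reading). The next lemma is proved in Section \ref{Sbmo}. Part (ii) is a sharp variant of the criterion of \cite{FKP}.

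\begin{lem}\label{Lbmo}
\begin{enumerate}
\item[(i)] If $f$ is bounded, then $C_*^{-1}\|f\|_{BMO}\le\|w_f\|\le C_*\|f\|_{BMO}$.
\item[(ii)] If $\|\wh w_\omega\|$ is finite in the global reading, then $\omega\in A_\infty(\sigma)$ and, in both readings, $\|\log k\|_{BMO}\le C(\|\wh w_\omega\|+\|\wh w_\omega\|^2)$.
\item[(iii)] If in addition $\|\log k\|_{BMO}<1/C_*$, then $\|\wh w_\omega\|\le C_*(1+\|\wh w_\omega\|)\|\log k\|_{BMO}$.
\end{enumerate}
\end{lem}

\section{Approximation of chord-arc domains by half-spaces}\label{Sgeom}

Set
\[
b(x,r)=\inf_H\ r^{-d-1}|(\Omega\triangle H)\cap B(x,r)|,
\]
where $H$ runs over the half-spaces. We say that an affine function $\ell$ is \emph{normalized at $(x,r)$} if $|\nabla\ell|=1$ and $|\ell(x)|\le r/2$. If $\partial H$ misses $B(x,s)$, the corkscrew condition gives $|(\Omega\triangle H)\cap B(x,s)|\ge cs^{d+1}$. So we can choose $\ell_{x,r}$, normalized at $(x,r)$, such that
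\[
|(\Omega\triangle\{\ell_{x,r}>0\})\cap B(x,r)|\le Cr^{d+1}b(x,r).
\]
We shall use the elementary fact that if $\ell$ is normalized at $(x,r)$, and $\ell'$ is affine with $|\nabla\ell'|=1$ and $|\ell'(x)|\le2r$, then
\begin{equation}\label{planes}
\sup_{B(x,r)}|\ell-\ell'|\le Cr^{-d}\big|(\{\ell>0\}\triangle\{\ell'>0\})\cap B(x,r)\big|.
\end{equation}

The next lemma is used in both theorems. Let $0<\rho\le1/100$ and $\tau=\rho^2$. Suppose that, in some orthonormal coordinates $(z,t)\in\R^d\times\R$, we have $x=(0,t_0)\in\Gamma$ and
\begin{equation}\label{strip}
(\Omega\triangle\{t>0\})\cap B(x,1)\subset\{|t|\le c_0\tau\},
\end{equation}
where $c_0$ is a small constant. Let $\varphi_\tau\ge0$ be a radial mollifier on $\R^d$ supported in $\{|z|<\tau/4\}$. Define the height function and its regularization by
\[
h(z)=\int_{-1/2}^{1/2}\big(\1_{\{t>0\}}-\1_\Omega\big)(z,t)\,dt\quad(|z|<1/2),\qquad\bar h=h*\varphi_\tau.
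\]

\begin{lem}\label{Lheight}
Under the assumption \eqref{strip},
\[
b(x,\rho)\le C\rho\sup_{|z|<\rho}|\nabla^2\bar h(z)|+C\rho\fint_{\Delta(x,2\rho)}\frac{\theta(x,\rho)}{\theta(y,\tau)}\,b(y,\tau)\,d\sigma(y).
\]
\end{lem}

\begin{proof}
Let $y=(z_y,t_y)\in\Delta(x,2\rho)$. By \eqref{strip} and \eqref{planes}, $|\ell_{y,\tau}-t|\le Cc_0\tau$ on $B(y,\tau)$. Hence $\{\ell_{y,\tau}>0\}=\{t>l_y(z)\}$, where $l_y$ is affine and $|l_y(z)|\le\tau/4$ for $|z-z_y|<\tau/2$. It follows that
\[
\int_{|z-z_y|<\tau/2}|h-l_y|\,dz\le C\tau^{d+1}b(y,\tau).
\]
Since $l_y*\varphi_\tau=l_y$, the same bound holds for the integral of $|\bar h-l_y|$ over $\{|z-z_y|<\tau/4\}$. With $G=\{t>\bar h(z)\}$, we get
\[
|(\Omega\triangle G)\cap B(y,\tau/4)|\le C\tau^{d+1}b(y,\tau).
\]
Every point of $(\Omega\triangle G)\cap B(x,\rho)$ lies in the strip $\{|t|\le c_0\tau\}$, and so within $2c_0\tau\le\tau/8$ of $\Gamma$. We integrate the last estimate against $d\sigma(y)/\sigma(\Delta(y,\tau))$, use doubling, and obtain
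\[
|(\Omega\triangle G)\cap B(x,\rho)|\le C\tau\int_{\Delta(x,2\rho)}\frac{b(y,\tau)}{\theta(y,\tau)}\,d\sigma(y).
\]
By Taylor's formula, $G$ differs from a half-space, inside $B(x,\rho)$, by a set of measure at most $C\rho^{d+2}\sup_{|z|<\rho}|\nabla^2\bar h|$. We add the two bounds and divide by $\rho^{d+1}$.
\end{proof}

A small oscillation of $\nu$ is known to imply flatness \cite{BE}, and small Carleson norms for Tolsa's $\alpha$-numbers \cite{Je}. We need a linear estimate.

\begin{lem}\label{Lb}
We have $\|b\|\le C_*\|\nu\|_{BMO}$.
\end{lem}

\begin{proof}
Fix $\rho$. In this proof $C_\rho$ may depend on the Ahlfors regularity constant. We claim that if $w_\nu(x,2)$ is small enough, then $v=\av\nu_{x,2}\ne0$ and \eqref{strip} holds with $t=(X-x)\cdot v/|v|$.

Otherwise there are counterexamples $\Omega_n$ with $x=0$, the same chord-arc constants, and $w_{\nu_n}(0,2)\to0$. Along a subsequence, $\1_{\Omega_n}\to\1_E$ in $L^1_{\rm loc}$, $\sigma_n$ converges weakly to a measure $\sigma_\infty\ge0$, and $v_n\to v_\infty$. By \eqref{W}, $\nabla\1_E=v_\infty\sigma_\infty$ in $B(0,2)$. So $\1_E$ is a nondecreasing function of $X\cdot v_\infty$ in this ball. By the corkscrew condition, $\1_E$ is not constant near any limit of points of $\Gamma_n$. Therefore $v_\infty\ne0$, $E$ coincides with $\{X\cdot v_\infty>0\}$ in $B(0,2)$, and $\Gamma_n\cap B(0,1)$ lies in the strip $\{|X\cdot v_n|\le c_0\tau|v_n|\}$ for large $n$. The convergence in $L^1$ shows that $\Omega_n$ contains the part of $B(0,1)$ above the strip and misses the part below. This contradiction proves the claim.

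Assume now that $w_\nu(x,2)$ is that small. Let $|z_0|<\rho$, $1\le i,j\le d$, and $\psi=\partial_j\varphi_\tau(\cdot-z_0)$. Let $\zeta\in C_c^\infty(-\frac12,\frac12)$ be equal to $1$ on $[-\frac14,\frac14]$. Then
\[
\partial_i\partial_j\bar h(z_0)=\int\big(\1_{\{t>0\}}-\1_\Omega\big)\,\partial_i\big(\psi(z)\zeta(t)\big)\,dX=\int\psi(z)\zeta(t)\,\nu_i\,d\sigma.
\]
Since $v_i=0$, \eqref{W} bounds this by $C_\rho w_\nu(x,2)$. Lemma \ref{Lheight} gives
\[
b(x,\rho)\le C_*\rho\,\cA_\rho b(x,\rho)+C_\rho w_\nu(x,2).
\]
This also holds when $w_\nu(x,2)$ is not small, because $b\le C$. By scaling, $b\le C_*\rho\,\cA_\rho b+C_\rho\cD_{2/\rho}w_\nu$. We conclude with Remark \ref{Rabs} and Lemmas \ref{Lav} and \ref{Lbmo}(i).
\end{proof}

We also need the distance from $\Gamma$ to the approximating plane, averaged with respect to $\omega$. No absolute continuity is required for this.

\begin{lem}\label{Ldist}
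We have $\int_{\Delta(x,r/2)}|\ell_{x,r}|\,d\omega\le Cr^dM(x,r)\,\cT b(x,r)$.
\end{lem}

\begin{proof}
Let $y\in\Delta(x,r/2)$. We compare $\ell_{x,r},\ell_{y,r/2},\ell_{y,r/4},\dots$ by means of \eqref{planes}. Since $|\ell_{y,s}(y)|\le s/2$ tends to $0$,
\[
|\ell_{x,r}(y)|\le Crb(x,r)+C\sum_{m\ge1}2^{-m}r\,b(y,2^{-m}r).
\]
Let $s=2^{-m}r$. We have $b(y,s)\le C\fint_{\Delta(y,s)}b(y',2s)\,d\sigma(y')$. By Fubini's theorem and \eqref{D},
\begin{align*}
s\int_{\Delta(x,r/2)}b(y,s)\,d\omega(y)&\le Cs\int_{\Delta(x,r)}b(y',2s)\frac{\omega(\Delta(y',s))}{\sigma(\Delta(y',s))}\,d\sigma(y')\\
&\le C2^{-\gamma m}r\,\omega(\Delta(x,r))\,\cA_{2^{1-m}}b(x,r).
\end{align*}
We sum over $m$ and use \eqref{Mfacts}.
\end{proof}

\section{Approximation of the Green function}\label{SGreen}

\subsection{We freeze the coefficients}
The following interior estimate is what allows oscillations in $L^1$. The Cauchy-Schwarz inequality alone would give the $L^2$ norm on the right.

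\begin{lem}\label{LL1}
Let $B_s=B(0,s)$. Let $A$ and the constant matrix $A_0$ be $\mu_0$-elliptic. If $\divg(A\nabla u)=0$ and $|u|\le1$ in $B_2$, then
\[
\int_{B_1}|A-A_0||\nabla u|\le C\int_{B_2}|A-A_0|.
\]
\end{lem}

\begin{proof}
Set $D=A-A_0$ and $\alpha=\|D\|_{L^2(B_2)}$, so that $\alpha^2\le C\|D\|_{L^1(B_2)}$. For $1\le s\le3/2$, put $F_s=\1_{B_s}D\nabla u$ and $m(s)=\|F_s\|_2$. By Caccioppoli's inequality, $m(s)\le C$ and $\|F_s\|_1\le C\alpha$.

Let $g\in W^{1,2}_{\rm loc}$ be the solution of $\divg(A_0\nabla g)=-\divg F_s$ given by the fundamental solution. Then $|g|\le C|\cdot|^{-d}*|F_s|$. We split this kernel at a radius $\tau\le1$ and get
\begin{equation}\label{gL2}
\|g\|_{L^2(B_2)}\le C\tau\,m(s)+C\tau^{-d}\alpha.
\end{equation}
The function $u_0=u-g$ solves $\divg(A_0\nabla u_0)=0$ in $B_s$, and $\|u_0\|_{L^2(B_s)}\le C$. So for $1\le t<s$ we have $|\nabla u_0|\le C(s-t)^{-d-2}$ on $B_{(s+t)/2}$. Moreover $\divg(A\nabla g)=-\divg(D\nabla u_0)$ in $B_s$, and Caccioppoli's inequality gives
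\begin{equation}\label{gH1}
\|\nabla g\|_{L^2(B_t)}\le C(s-t)^{-1}\|g\|_{L^2(B_2)}+C(s-t)^{-d-2}\alpha.
\end{equation}
Now $m(t)\le\|D\nabla u_0\|_{L^2(B_t)}+C\|\nabla g\|_{L^2(B_t)}$. The choice $\tau=c(s-t)$ yields
\[
m(t)\le\tfrac12m(s)+C(s-t)^{-d-2}\alpha\qquad\text{for }1\le t<s\le3/2.
\]
We iterate this along radii that increase from $5/4$ to $3/2$, with gaps in geometric progression of ratio close to $1$, and get $m(5/4)\le C\alpha$.

Finally take $s=5/4$ and $t=1$. By \eqref{gL2} and \eqref{gH1}, $\|\nabla g\|_{L^2(B_1)}\le C\alpha$. Since $|\nabla u_0|\le C$ on $B_1$, we get $\int_{B_1}|D||\nabla u|\le C\|D\|_{L^1(B_1)}+C\alpha^2$.
\end{proof}

Let $W_K(x,r)=\{X\in\Omega\cap B(x,Kr):\delta(X)>r/K\}$, and set
\[
A_{x,r}=\fint_{W_K(x,r)}A,\qquad a(x,r)=\fint_{W_K(x,r)}|A-A_{x,r}|.
\]
The matrix $A_{x,r}$ is $\mu_0$-elliptic.

\begin{lem}\label{La}
We have $\|a\|\le C_*\cN_1(A)^{1/2}$ and
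\begin{equation}\label{freeze}
\int_{\Omega\cap B(x,r)}|A-A_{x,r}||\nabla U|\le Cr^dM(x,r)\,\cT a(x,r).
\end{equation}
\end{lem}

\begin{proof}
By the Harnack chain condition, $W_K(x,r)$ is covered by a chain of at most $C$ balls $B'$ of radius $cr$, all contained in $W_{K'}(x,r)$ for some $K'\le C$, in which consecutive balls overlap in a fixed proportion. We take $c$ so small that $B'\subset B(X,\delta(X)/10)$ for all $X\in B'$. The mean oscillation of $A$ on $B'$ is then at most $C\fint_{B'}\alpha_1$. Hence $a(x,r)^2\le Cr^{-d}\int_{W_{K'}(x,r)}\alpha_1^2\,dX/\delta$, and the first claim follows from Fubini's theorem.

For $m\ge0$, let $s=2^{-m}r$ and $\Omega_m=\{X\in\Omega\cap B(x,r):s/2\le\delta(X)<s\}$. Let $y\in\Delta(x,3r)$. We cover $\Omega_m\cap B(y,2s)$ by at most $C$ balls of radius $s/8$ centered in this set, and apply Lemma \ref{LL1} to the transposed matrices. This gives
\[
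\int_{\Omega_m\cap B(y,2s)}|A-A_{x,r}||\nabla U|\le Cs^dM(y,s)\big(a(y,s)+|A_{y,s}-A_{x,r}|\big).
\]
Consecutive sets in the list $W_K(x,r),W_K(y,r),W_K(y,r/2),\dots$ share a ball of comparable size. So the last parenthesis is at most $Ca(x,r)+C\sum_{i=0}^ma(y,2^{-i}r)$. Also, by \eqref{Mfacts} and \eqref{D},
\[
\frac{s^dM(y,s)}{\sigma(\Delta(y,s))}\le C2^{-\gamma m}\frac{r^dM(x,r)}{\sigma(\Delta(x,r))}.
\]
We integrate over $\Delta(x,3r)$ against $d\sigma(y)/\sigma(\Delta(y,s))$ and obtain
\[
\int_{\Omega_m}|A-A_{x,r}||\nabla U|\le C2^{-\gamma m}r^dM(x,r)\Big(a+\sum_{i=0}^m\cA_{2^{-i}}a\Big)(x,r).
\]
The sum over $m$ gives \eqref{freeze}.
\end{proof}

\subsection{We compare $U$ with half-space solutions}\label{SSnorm}
Define
\[
\beta(x,r)=\inf_{\lambda,\ell}\fint_{B(x,r)}\Big(\frac{|U-\lambda\ell_+|}{M(x,r)}+|\1_\Omega-\1_{\{\ell>0\}}|\Big),
\]
where $\lambda\ge0$ and $\ell$ is normalized at $(x,r)$. Clearly $\beta\le2$ and $b\le C\beta$.

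When we work at a given pair $(x,r)$, we normalize so that $r=1$ and $M(x,1)=1$, and we omit the argument $(x,1)$. We write $B=B(x,1)$, $\ell=\ell_{x,1}$, $e=\nabla\ell$, $H=\{\ell>0\}$ and $P=\partial H$. We denote by $S$ the symmetric part of $A_{x,1}$, and set $L_0=\divg(S\nabla)$ and $q=Se\cdot e$. The infimum in $\beta$ is attained with some $\lambda\le C$, and by \eqref{planes} the optimal affine function is within $C\beta$ of $\ell$ on $B$. Thus
\begin{equation}\label{lambda}
\int_B|U-\lambda\ell_+|\le C\beta.
\end{equation}
For $\phi\in C_c^2(B)$, \eqref{Riesz}, \eqref{freeze} and the divergence theorem give
\begin{gather}
\int UL_0\phi=\int\phi\,d\omega+O(\cT a\,\|\nabla\phi\|_\infty),\qquad\int\ell_+L_0\phi=q\int_P\phi,\label{I1}\\
\int\phi\,\nu\,d\sigma=e\int_P\phi+\int(\1_H-\1_\Omega)\nabla\phi.\label{I2}
\end{gather}
Together with \eqref{lambda}, they show that
\begin{equation}\label{I3}
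e\int\phi\,d\omega=\lambda q\int\phi\,\nu\,d\sigma+O(\beta+\cT a)\qquad\text{for }\phi\in\cF(x,1).
\end{equation}

\begin{lem}\label{Lcomp}
We have $\wh w_\omega\le C(\theta w_\nu+\beta+\cT a)$ and $\theta w_\nu\le C(\wh w_\omega+\beta+\cT a)$.
\end{lem}

\begin{proof}
In our normalization, $\wh w_\omega\approx\sup|\int\psi\,d\omega|$ and $\theta w_\nu=\sup|\int\psi\,\nu\,d\sigma|$, where $\psi\in\cF_0(x,1)$. The first estimate follows from \eqref{I3}. If $\beta$ is small, then $\lambda\ge c$ by \eqref{Mfacts} and \eqref{lambda}, and the second follows from \eqref{I3} too. Otherwise it holds because $\theta w_\nu\le C$, by \eqref{I2}.
\end{proof}

\begin{lem}\label{Lbeta}
If $\cN_1(A)<\infty$ in the global reading, then for every slow weight $\Theta$,
\[
\|\Theta\beta\|\le C\big(\|\Theta a\|+\|\Theta b\|\big)<\infty\qquad\text{and}\qquad\Sup\beta\le C(\Sup a+\Sup b).
\]
\end{lem}

\begin{proof}
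Set $\cE=\cT a+\cT b$. By Lemmas \ref{Lav}, \ref{Lb} and \ref{La}, and Remark \ref{Rabs}, it is enough to show that for small $\rho$,
\begin{equation}\label{decay}
\beta(x,\rho)\le C\rho\,\beta(x,1)+C_\rho\,\cE(x,1).
\end{equation}
Since $\beta\le2$, we may assume that $\cE$ is small in terms of $\rho$. Then $|\ell(x)|\le\rho/2$, by the corkscrew condition. Let $x'$ be the point of $P$ closest to $x$, and let
\[
D=\{X:|S^{-1/2}(X-x')|<\mu_0^{-1/2}/4\}.
\]
Then $B(x,c)\subset D\subset B(x,1/2)$. The affine involution $RX=X-2q^{-1}\ell(X)Se$ preserves $D$ and the Lebesgue measure, commutes with $L_0$, and satisfies $\ell\circ R=-\ell$.

Let $V=U-U\circ R$. For $\phi\in C_c^\infty(D)$ we have $|\phi-\phi\circ R|\le C|\ell|\,\|\nabla\phi\|_\infty$. So \eqref{I1} and Lemma \ref{Ldist} give
\[
\Big|\int VL_0\phi\Big|=\Big|\int UL_0(\phi-\phi\circ R)\Big|\le C\cE\|\nabla\phi\|_\infty.
\]
By the Hahn-Banach theorem, $L_0V=\divg F$ in $D$, where $F$ is a vector measure of mass at most $C\cE$. The gradient of the fundamental solution of $L_0$ is locally integrable. Subtracting its convolution with $F$ from $V$, we get a solution $g$ of $L_0g=0$ in $D$ with $\|V-g\|_{L^1(D)}\le C\cE$. We replace $g$ with $(g-g\circ R)/2$, so that $g\circ R=-g$. Since $\int_{D\sm H}U\le Cb$,
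\begin{equation}\label{Ug}
\|U-g\1_H\|_{L^1(D)}\le C\cE.
\end{equation}
By \eqref{lambda} and symmetry, $\|g-\lambda\ell\|_{L^1(D)}\le C(\beta+\cE)$. Hence $|\nabla^2g|\le C(\beta+\cE)$ on $B(x,\rho)$. As $g$ vanishes on $P$, its Taylor polynomial of order one at $x'$ is $\lambda'\ell$, where $\lambda'=\partial_eg(x')$. Therefore
\begin{equation}\label{Urho}
\fint_{B(x,\rho)}|U-\lambda'\ell_+|\le C\rho^2\beta+C_\rho\cE.
\end{equation}

We claim that $\lambda'\ge c$ when $\cE$ is small, with $c$ independent of $\rho$. Otherwise we take a sequence of counterexamples with $\cE\to0$. The functions $g$ are bounded in $L^1$, so a subsequence converges locally in $C^1$ to a solution of a constant coefficient equation in an ellipsoid, which vanishes on a hyperplane through the center. By \eqref{Ug} and \eqref{Mfacts}, the limit is nonnegative and not identically zero on one side of the hyperplane. Its inner normal derivative at the center is not positive, which contradicts Hopf's lemma.

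The claim and \eqref{Urho} give $M(x,\rho)\ge c\rho-C\rho^2-C_\rho\cE\ge c\rho/2$. We divide \eqref{Urho} by $M(x,\rho)$, note that $\fint_{B(x,\rho)}|\1_\Omega-\1_H|\le C_\rho b$, and obtain \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
By Lemmas \ref{Lcomp}, \ref{Lbeta} and \ref{Lav}, $\|\wh w_\omega\|\le C_*(\|w_\nu\|+\|b\|+\|a\|)$. Lemmas \ref{Lbmo}(i), \ref{Lb} and \ref{La} then give
\begin{equation}\label{womega}
\|\wh w_\omega\|\le C_*\big(\|\nu\|_{BMO}+\cN_1(A)^{1/2}\big)
\end{equation}
in both readings. Since $\|\nu\|_{BMO}\le2$, the theorem follows from Lemma \ref{Lbmo}(ii).
\end{proof}

\section{Chord-arc surfaces with small constants}\label{Scassc}

\begin{proof}[Proof of Corollary \ref{Ccassc}]
It is shown in \cite[Section 5.1]{DLM2} that, for $\eps_0$ small, $\Omega$ is chord-arc with constants that depend only on $d$. Let us check that $\|\nu\|_{BMO}\le C\eps$.

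Fix $x\in\Gamma$ and $r>0$. Choose coordinates $(z,t)$, centered at $x$, in which $G=G_{x,4r}$ is a graph over $\{t=0\}$. Let $\pi(z,t)=z$ and $\Sigma=\Gamma\cap\{|z|<r,\ |t|<r\}$. By Ahlfors regularity, $\Delta(x,2r)$ lies within $C\eps^{1/d}r$ of $G$, and hence in a strip $\{|t|\le C\eps^{1/d}r\}$. By the corkscrew condition, exactly one of the two remaining parts of $B(x,2r)$ lies in $\Omega$, say the upper one. The divergence theorem then gives $\int_\Sigma\phi(z)\nu_{d+1}\,d\sigma=\int\phi\,dz$ for $\phi\in C_c^\infty(\{|z|<r\})$. This identity extends to bounded Borel functions on $\{|z|<r\}$.

Almost everywhere on $\Sigma\cap G$, $\nu$ is normal to $G$, and so it is within $\eps$ of $\pm e_{d+1}$. Let $F\subset\Sigma\cap G$ be the set where the sign is negative. The identity, with $\phi=\1_{\pi(F)}$, gives $|\pi(F)|\le\sigma(\Sigma\sm G)\le C\eps r^d$. Thus $\sigma(F)\le C\eps r^d$, and $\int_{\Delta(x,r)}|\nu-e_{d+1}|\,d\sigma\le C\eps r^d$, as needed.

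We may assume that the right-hand side of \eqref{smallA} is small. Theorem \ref{Tmain} then gives $\|\log k\|_{BMO}\le C(\eps+\cN_1(A)^{1/2})$, and \eqref{smallA} follows from \eqref{JN}.
\end{proof}

\begin{rem}
Let $X\in\Omega$, $T>1$, $|x-X|<T\delta(X)$, $r\le\delta(X)/4$ and $\Delta=\Delta(x,r)$. By the change of pole lemma of \cite[Section 2]{DLM2}, the ratios $\omega^X(E)/\omega^X(\Delta)$ and $\omega(E)/\omega(\Delta)$ differ by at most $C_T(r/\delta(X))^{\gamma_0}$, where $\gamma_0=\gamma_0(d,\mu_0)>0$. So \eqref{smallA} holds for the measure $\omega^X$ with a finite pole, with this term added.
\end{rem}

\section{From the elliptic kernel to the normal}\label{Sconv}

In this section we prove Theorem \ref{Tconv}. Let $\Omega$ be chord-arc and $\kappa$-Reifenberg flat. Since $\|\nu\|_{BMO}\le2$, we may assume that
\[
\eps_1:=\|\log k\|_{BMO}+\cN_1(A)^{1/2}
\]
is as small as we wish, in terms of $d$, $\mu_0$ and the Ahlfors regularity constant. By \eqref{womega} and Lemmas \ref{Lbmo}(iii) and \ref{La},
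\begin{equation}\label{data}
\|\wh w_\omega\|+\|a\|\le C_*\eps_1.
\end{equation}

For $\kappa$ small, $\Omega$ is NTA with constants that depend only on $d$ \cite[Section 3]{KT1}. By \eqref{JN}, if $s\le r\le2s$, the averages of $k$ on $\Delta(x,s)$ and $\Delta(x,r)$ differ by a factor at most $\sqrt2$. Since $\omega$ is doubling and $\gamma\le1/2$, it follows that \eqref{D} holds with $C_1=C_1(d,\mu_0)$. So \emph{in this section the constants $C$ depend only on $d$ and $\mu_0$.}

\subsection{The average normal}
Set
\[
v(x,r)=\av\nu_{x,r},\qquad n=v/|v|,\qquad\wh w_\nu=w_\nu/|v|.
\]
Flatness gives $b\le C\kappa$. So \eqref{I2}, with $\phi=\chi_{x,r}$, shows that
\begin{equation}\label{vn}
|v|\approx\theta^{-1}\qquad\text{and}\qquad|n(x,r)-\nabla\ell_{x,r}|\le C\kappa.
\end{equation}
In particular $1/C_*\le|v|\le1$. By Lemmas \ref{Lcomp} and \ref{Lbeta}, $\Sup\wh w_\nu\le C\kappa+C_*\eps_1$. Given a small $\eps>0$, we can therefore arrange that
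\begin{equation}\label{smallw}
\Sup\wh w_\nu<\eps.
\end{equation}
By \eqref{W}, $|v(y,s)-v(x,2r)|\le C\eps|v(x,2r)|$ when $|x-y|\le r$ and $r/2\le s\le r$. Iterating, we get
\begin{equation}\label{V}
\Big|\log\frac{|v(y,s)|}{|v(x,r)|}\Big|+|n(y,s)-n(x,r)|\le C\eps\Big(1+\log\frac rs\Big)\quad\text{for }|x-y|\le r,\ s\le r.
\end{equation}
We single out the oscillation of $\nu$ in the direction of its average:
\[
w^\parallel(x,r)=\frac{w_{\nu\cdot n(x,r)}(x,r)}{|v(x,r)|}.
\]

\subsection{Improvement of flatness}

\begin{lem}\label{Lflat}
Let $0<\rho\le1/100$. If $\eps$ is small, and $\kappa$ is small in terms of $\rho$, then
\[
b\le C\rho\,\cD_{1/\rho}\beta+C\rho^{1-\eta}\cA_\rho b+C_\rho\cD_{1/\rho}\cE',
\quad\text{where }\cE'=\cT a+\wh w_\omega+w^\parallel+\kappa\,\wh w_\nu.
\]
\end{lem}

\begin{proof}
We use the normalization of Section \ref{SSnorm}, and coordinates $(z,t)$ in which $\ell=t$ and $x=(0,t_0)$. By flatness and \eqref{planes}, $(\Omega\triangle H)\cap B\subset\{|t|\le C\kappa\}$. So \eqref{strip} holds. By \eqref{vn} and \eqref{V}, $\theta(x,\rho)/\theta(y,\rho^2)\le C\rho^{-\eta}$ for $y\in\Delta(x,2\rho)$. In view of Lemma \ref{Lheight}, it is enough to prove that
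\begin{equation}\label{hess}
|\nabla^2\bar h(z_0)|\le C\beta+C_\rho\cE'\qquad\text{for }|z_0|<\rho.
\end{equation}

Set $\Lambda=\av\omega_{x,1}/\av{\nu\cdot e}_{x,1}$. By \eqref{I2} and \eqref{I3}, applied to a multiple of $\chi_{x,1}$, we have $\Lambda\approx1$ and $|\Lambda-\lambda q|\le C(\beta+\cT a)$. Hence $V=U-\Lambda q^{-1}t_+$ satisfies $\|V\|_{L^1(B)}\le C(\beta+\cT a)$. Also, $V=0$ on $B\cap\{t<-C\kappa\}$. We apply \eqref{W} to $\omega$ and to $\nu\cdot e$, and use \eqref{vn} to replace $e$ with $n(x,1)$ in the error. This gives
\[
\int\phi\,d\omega=\Lambda\int\phi\,\nu\cdot e\,d\sigma+O(\cE'\|\phi\|_{C^2})\qquad\text{for }\phi\in C_c^2(B).
\]
With \eqref{I1} and \eqref{I2}, we obtain the linearized equation
\begin{equation}\label{lin}
\int VL_0\phi=\Lambda\int(\1_H-\1_\Omega)\,\partial_t\phi+O(\cE'\|\phi\|_{C^2}).
\end{equation}

We now choose $\phi$. Let $g=\partial_i\partial_j\varphi_\tau(\cdot-z_0)$, so that $\partial_i\partial_j\bar h(z_0)=\int hg\,dz$. Let $\Psi$ be the Poisson extension of $g$ to $H$ for the operator $L_0$, and set
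\[
\Phi(z,t)=-\int_t^\infty\Psi(z,s)\,ds.
\]
The Poisson kernel of $L_0$ is smooth away from the origin and homogeneous of degree $-d$. We move the two derivatives in $g$ onto this kernel, and see that for $0\le m\le3$,
\[
|\nabla^m\Psi(X)|\le C|X-(z_0,0)|^{-d-2-m}\qquad\text{when }|X-(z_0,0)|\ge\tau.
\]
So $\Phi$ is well defined and smooth on $\overline H$, $L_0\Phi=0$ in $H$, and $\partial_t\Phi=g$ on $P$. Moreover $|\Phi|+|\nabla\Phi|\le C$ on $\overline H\sm B(x,1/2)$, with $C$ independent of $\rho$.

Extend $\Phi$ to a function on $B$ with $C^3$ norm at most $C_\rho$, and take $\phi=\chi_{x,1}\Phi$. Then $|L_0\phi|\le C$ on $\overline H$, and $|\partial_t\phi-g(z)|\le C$ on $P$. If $\kappa$ is small in terms of $\rho$, these two bounds persist on $\{t\ge-C\kappa\}$ and on $\{|t|\le C\kappa\}$ respectively. So \eqref{lin} gives
\[
\Big|\int hg\,dz\Big|\le C\|V\|_{L^1(B)}+Cb+C_\rho\cE',
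\]
and \eqref{hess} follows.
\end{proof}

\subsection{We absorb the parallel oscillation}
Nothing so far makes $\|w^\parallel\|$ small compared with $\|\wh w_\nu\|$. This becomes true with a weight that favors the balls where the density $\theta$ is largest. The following lemma is proved in Section \ref{Smart}.

\begin{lem}\label{Lmart}
Let $N\ge1$, and suppose that \eqref{smallw} holds with $\eps\le c/N$. Then $\Theta=|v|^{-N/2}$ is a slow weight, and
\[
\|\Theta w^\parallel\|\le CN^{-1/2}\|\Theta\wh w_\nu\|.
\]
The constants $c$ and $C$ do not depend on $N$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{Tconv}]
Let $\Theta$ be as in Lemma \ref{Lmart}. All the norms below are finite, by Lemmas \ref{Lbmo}(i) and \ref{Lbeta} and by \eqref{data}. Lemmas \ref{Lflat}, \ref{Lav} and \ref{Lbeta} give
\[
\|\Theta b\|\le C\rho^{1/2}\big(\|\Theta a\|+\|\Theta b\|\big)+C_\rho\|\Theta\cE'\|,
\]
with constants that do not depend on the slow weight. We fix $\rho=\rho(d,\mu_0)$ so that $C\rho^{1/2}\le1/2$. Then $\|\Theta b\|\le C\|\Theta\cE'\|$. By Lemmas \ref{Lcomp}, \ref{Lbeta} and \ref{Lmart},
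\[
\|\Theta\wh w_\nu\|\le C\|\Theta\cE'\|\le C\big(\|\Theta a\|+\|\Theta\wh w_\omega\|\big)+C(N^{-1/2}+\kappa)\|\Theta\wh w_\nu\|.
\]
We now choose $N$ large, then $\eps\le c/N$, and then $\kappa_0$. All three depend only on $d$ and $\mu_0$, and we choose them so that the last term can be absorbed. Since $1\le\Theta\le C_*$ and $|v|\le1$, \eqref{data} gives $\|w_\nu\|\le C_*\eps_1$. Now \eqref{conv} follows from Lemma \ref{Lbmo}(i).
\end{proof}

\section{Construction of examples in $\R^{d+1}_+$}\label{Sex}

We prove Theorem \ref{Tsharp}. As in \cite{CFK,FKP}, we prescribe the elliptic measure by means of a quasiconformal extension. For (ii) we add a lamination. We work in the half-plane $\{(x,t):t>0\}$. The examples in $\R^{d+1}_+$ are obtained by adding $d-1$ dummy variables and an identity block to $A$.

\subsection{Riesz products}
Let $\eps_1\ge\eps_2\ge\dots\ge0$, with $\eps_1>0$ small. Set
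\[
P_n(x)=\prod_{j=1}^n\big(1+\eps_j\sin(2\pi4^jx_+)\big),\qquad\eps(t)=\sum_{j\ge1}\eps_j\min\big(4^jt,(4^jt)^{-1/2}\big),
\]
and let $\mu$ be the weak limit of $P_n\,dx$. We have $\eps(t)\le C\eps_1$, $\eps(2t)\approx\eps(t)$, and $\int_0^\infty\eps(t)^q\,dt/t\le C_q\sum_j\eps_j^q$ for $q\ge1$.

Given $(x,t)$, let $n$ be the number of $j\ge1$ with $4^jt\le1$, and put $m=m(x,t)=P_n(x)$. We claim that for $\psi\in C_c^1(-1,1)$ and $\psi_t=t^{-1}\psi(\cdot/t)$,
\begin{equation}\label{RP}
\psi_t*\mu(x)=m\int\psi+O\big(m\,\eps(t)\|\psi\|_{C^1}\big).
\end{equation}
Indeed, $t|P_n'|\le C\eps(t)P_n$. Write $\mu=P_n\mu_n$, and expand the product $\mu_n$ in exponentials on $(0,\infty)$. The terms whose largest index is $j$ have frequencies at least $4^j/2$, and the moduli of their coefficients add up to at most $\eps_j2^{j-n}$. So the primitive of $\mu_n-dx$ that vanishes at $0$ is bounded by $C\sum_{j>n}\eps_j2^{-j-n}\le Ct\eps(t)$. An integration by parts gives \eqref{RP}.

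Let $\varphi\in C_c^\infty(-1,1)$ be even and nonnegative, with integral $1$, and let $h$ be a primitive of $\mu$. Set
\[
V=\varphi_t*h,\qquad U=t\,\varphi_t*\mu,\qquad\Phi=(V,U).
\]
By \eqref{RP}, the Jacobian matrix of $\Phi$ is $J=m(I+O(\eps(t)))$, and $t|\nabla J|\le Cm$. Define
\begin{equation}\label{defA}
A=(\det J)\,(J^\top J)^{-1}.
\end{equation}
Then $A=I+O(\eps(t))$ is symmetric, and $A\nabla U=(-\partial_tV,\partial_xV)$ is divergence free. For $t\le1$ we have $m\le t^{-1/4}$. So $\Phi$ is continuous and locally in $W^{1,2}$ up to the boundary, where $U=0$ and $V=h$. Thus $U$ is the Green function with pole at infinity, and \eqref{Riesz} gives
\[
\int\phi\,d\omega=\iint(\partial_tV\,\partial_x\phi-\partial_xV\,\partial_t\phi)\,dx\,dt=-\int h(x)\,\partial_x\phi(x,0)\,dx.
\]
That is, $\omega=\mu$. Also, $\cN_\infty(A)\le C\sum_j\eps_j^2$.

If only $\eps_1$ is nonzero, then $\cN_\infty(A)\le C\eps_1^2$ and $\|\log k\|_{BMO}\ge c\eps_1$. Next fix $\eps_1$, and take $\eps_j=\eps_1$ for $j\le n$ and $\eps_j=0$ for $j>n$. Then $\cN_\infty(A)\le Cn$. Since $\log k=0$ on $(-1,0)$ and $\int_0^1\log k\le-cn$, we have $\|\log k\|_{BMO}\ge cn$. These two families prove (i).

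\subsection{We laminate the coefficients}
Let $0<p<1$ and $\eps_j=\eps_1j^{-1/2}$. Since $\sum\eps_j^2=\infty$, the Riesz product $\mu$ is singular on $(0,\infty)$; see \cite[Chapter V, \S7]{Zy}. Let $\mathcal R$ be the rotation by $\pi/2$, and put $Z=\partial_t\Phi-\mathcal R\,\partial_x\Phi$. Then $|Z|\le Cm\,\eps(t)$ and $t|\nabla Z|\le Cm$.

Fix a large constant $T$, and take $\eps_1$ so small that $\vartheta_i=T\eps(2^i)\le1/2$ for all $i\in\mathbb Z$. Cut $[2^i,2^{i+1}]$ into equal intervals of length at most $2^i\eps(2^i)^{1/p}$. Let $g(t)$ be a continuous function that vanishes at their endpoints, has slope $-1$ on a proportion $1-\vartheta_i$ of each of them, and has slope $(1-\vartheta_i)/\vartheta_i$ on the rest. Then $|g(t)|\le Ct\eps(t)^{1/p}$.

Replace $\Phi$ with $\Phi+g(t)Z$, and define $A$ by \eqref{defA} again. The new Jacobian matrix is $m(I+O(T^{-1}+\eps_1))$, so $A$ is $2$-elliptic. The second component is still positive, and the boundary values have not changed. As before, $\omega=\mu$.

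Where $g'=-1$, the columns of the Jacobian matrix are $\partial_x\Phi$ and $\mathcal R\,\partial_x\Phi$, up to errors $O(m\,\eps(t)^{1/p})$. There $A=I+O(\eps(t)^{1/p})$. The other points fill a proportion at most $CT\eps(t)$ of a Whitney ball at height $t$. Hence $\alpha_p\le C_p\eps(t)^{1/p}$. Since $\int_0^\infty\eps(t)^{2/p}dt/t\le C_p\eps_1^{2/p}\sum_jj^{-1/p}$, we get $\cN_p(A)\le C_p\eps_1^{2/p}$ and $\cN_p^0(A)=0$. This proves (ii). \qed

\section{Weak oscillations, $A_\infty$ and $BMO$}\label{Sbmo}

In this section we prove Lemma \ref{Lbmo}. The only property of $\omega$ that we use is doubling.

For $j\in\mathbb Z$, let $\{z_I\}_{I\in\cI_j}$ be a maximal $2^{-j}$-separated subset of $\Gamma$. Choose functions $\chi_I\ge0$ such that $c\chi_I\in\cF(z_I,2^{1-j})$, $\chi_I\ge c$ on $\Delta(z_I,2^{-j})$, and $\sum_{I\in\cI_j}\chi_I=1$ on $\Gamma$. Put $\sigma_I=\int\chi_I\,d\sigma$. An \emph{$I$-atom} is an element of $\cF_0(z_I,2^{2-j})$. For any choice of $I$-atoms $\psi_I$,
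\begin{equation}\label{Bessel}
\Big\|\sum_j\sum_{I\in\cI_j}c_I\psi_I\Big\|_{L^2(\sigma)}^2\le C\sum_j\sum_{I\in\cI_j}c_I^2\sigma_I.
\end{equation}
Indeed, let $I\in\cI_j$ and $J\in\cI_i$ with $i\ge j$. Then $|\int\psi_I\psi_J\,d\sigma|\le C2^{j-i}\sigma_J$, and the integral vanishes unless $|z_I-z_J|<2^{3-j}$. So the left-hand side of \eqref{Bessel} is at most $C\sum_{i,j}2^{-|i-j|}\int g_ig_j\,d\sigma$, where $g_j=\sum_{I\in\cI_j}|c_I|\1_{\Delta(z_I,2^{4-j})}$, and \eqref{Bessel} follows.

\subsection{Two decompositions}
Let $\mu$ be a real measure on $\Gamma$. For $I\in\cI_j$ and $J\in\cI_{j+1}$, set
\[
m_I=\frac1{\sigma_I}\int\chi_I\,d\mu,\quad w_I=w_\mu(z_I,2^{2-j}),\quad\sigma_{IJ}=\int\chi_I\chi_J\,d\sigma,\quad\mu_{IJ}=\int\chi_I\chi_J\,d\mu.
\]
Only the pairs for which the supports of $\chi_I$ and $\chi_J$ meet contribute below. For those, \eqref{W} gives
\begin{equation}\label{IJ}
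|m_I-m_J|+\sigma_I^{-1}|\mu_{IJ}-m_I\sigma_{IJ}|\le Cw_I.
\end{equation}
Let $E_j\mu=\sum_{I\in\cI_j}m_I\chi_I$, and
\[
u_I=\sum_J\Big[(m_J-m_I)\Big(\chi_I-\frac{\sigma_{IJ}}{\sigma_J}\Big)+\frac{\mu_{IJ}-m_I\sigma_{IJ}}{\sigma_J}\Big]\chi_J.
\]
Since $\sum_J(\mu_{IJ}-m_I\sigma_{IJ})=0$, we have $\int u_I\,d\sigma=0$. So $u_I$ is $Cw_I$ times an $I$-atom. Since $\sum_I(\mu_{IJ}-m_J\sigma_{IJ})=0$,
\begin{equation}\label{dec1}
E_{j+1}\mu-E_j\mu=\sum_{I\in\cI_j}u_I\qquad\text{on }\Gamma.
\end{equation}

For $\mu=\omega$ there is a logarithmic version. Set $\wh w_I=w_I/m_I$, $F_j=\sum_{I\in\cI_j}\chi_I\log m_I$, and
\[
\wh u_I=\sum_J\Big[\log\frac{m_J}{m_I}\,\Big(\chi_I-\frac{\sigma_{IJ}}{\sigma_J}\Big)+\frac{\mu_{IJ}/m_I-\sigma_{IJ}}{\sigma_J}\Big]\chi_J.
\]
By doubling, $m_J\approx m_I$. So $\wh u_I$ is $C\wh w_I$ times an $I$-atom. Because $\sum_I\sigma_{IJ}=\sum_I\mu_{IJ}/m_J$,
\[
F_{j+1}-F_j-\sum_I\wh u_I=\sum_J\frac{\chi_J}{\sigma_J}\sum_I\Big[\sigma_{IJ}\log\frac{m_J}{m_I}-\frac{\mu_{IJ}}{m_J}\Big(\frac{m_J}{m_I}-1\Big)\Big].
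\]
By \eqref{IJ}, $m_J/m_I=1+O(\wh w_I)$ and $\mu_{IJ}/m_J=\sigma_{IJ}+O(\wh w_I\sigma_I)$. The first order terms in the bracket cancel, and we get
\begin{equation}\label{dec2}
\Big|F_{j+1}-F_j-\sum_{I\in\cI_j}\wh u_I\Big|\le C\sum_{I\in\cI_j}\wh w_I^2\,\1_{\Delta(z_I,2^{2-j})}\qquad\text{on }\Gamma.
\end{equation}

\subsection{Proof of Lemma \ref{Lbmo}}
We work on a surface ball, which we rescale to $\Delta=\Delta(x,1)$. Only scales below $16$ will be used, so the proof covers both readings. Let $\cI(\Delta)$ be the set of $I\in\cI_j$, $j\ge0$, for which $B(z_I,2^{2-j})$ meets $\Delta$. We have $w_I\le Cw_\mu(y,s)$ for $y\in\Delta(z_I,2^{-j})$ and $2^{3-j}\le s\le2^{4-j}$. Hence
\begin{equation}\label{disc}
\sum_{I\in\cI(\Delta)}w_I^2\sigma_I\le C\int_{\Delta(x,16)}\int_0^{16}w_\mu^2\,\frac{ds}s\,d\sigma,
\end{equation}
and the same holds for $\wh w_I$ and $\wh w_\omega$.

\smallskip
(i) We may assume that $f$ is real-valued. We have $w_f(y,s)\le Cw_I$ for $y\in\Delta(z_I,2^{-j})$ and $2^{-j}\le s\le2^{1-j}$. So the dual form of \eqref{Bessel} gives
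\begin{equation}\label{L2}
\int_\Gamma\int_0^\infty w_f^2\,\frac{ds}s\,d\sigma\le C\|f\|^2_{L^2(\sigma)}\qquad\text{for }f\in L^2(\sigma).
\end{equation}
We apply this to $(f-\fint_{\Delta(x,2)}f)\1_{\Delta(x,2)}$ and use the John-Nirenberg inequality. Since $w_f(x,1)$ is at most the mean oscillation of $f$ on $\Delta$, we get $\|w_f\|\le C_*\|f\|_{BMO}$.

Conversely, $E_jf\to f$ in $L^2(\Delta)$, so \eqref{dec1}, \eqref{Bessel} and \eqref{disc} control $\int_\Delta|f-E_0f|^2d\sigma$. By \eqref{W}, $|E_0f-\av f_{x,1}|\le Cw_f(x,5)$ on $\Delta$. Thus $\|f\|_{BMO}\le C\|w_f\|$.

\smallskip
(ii) Let $k$ be the density of the absolutely continuous part of $\omega$. By the differentiation theorem, $F_j\to\log k$ $\sigma$-almost everywhere, where the value $-\infty$ is allowed. By \eqref{W}, $|F_0-\log\av\omega_{x,1}|\le C\wh w_\omega(x,5)$ on $\Delta$. We sum \eqref{dec2} over $j\ge0$. We estimate the atoms in $L^2(\Delta)$ by \eqref{Bessel}, and the remainder in $L^1(\Delta)$. By \eqref{disc} and Fatou's lemma,
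\begin{equation}\label{logk}
\Sup\fint_{\Delta(x,r)}\big|\log k-\log\av\omega_{x,r}\big|\,d\sigma\le C\big(\|\wh w_\omega\|+\|\wh w_\omega\|^2\big).
\end{equation}
This gives the $BMO$ estimate. By the global reading of \eqref{logk} and Jensen's inequality, there is $C'<\infty$ such that
\[
\frac{\omega(\Delta')}{\sigma(\Delta')}\le C'\exp\fint_{\Delta'}\log k\,d\sigma\le C'\fint_{\Delta'}k\,d\sigma
\]
for all surface balls $\Delta'$. By differentiation, $\omega\le C'k\sigma$, so $\omega=k\sigma$. The first inequality is then the reverse Jensen characterization of $A_\infty$.

\smallskip
(iii) Let $\eps$ be as in \eqref{JN}. Normalize $\omega$ so that $\log k$ has mean zero on $\Delta(x,2)$, and set $f=(k-1)\1_{\Delta(x,2)}$. Then $\|f\|_{L^2(\sigma)}^2\le C_*\eps^2\sigma(\Delta)$, and so $\wh w_\omega(x,1)\le C_*\eps$.

Call $(y,s)\in\Delta\times(0,1)$ good if $\av\omega_{y,s}\ge1/2$. At good pairs $\wh w_\omega\le2w_f$. By \eqref{L2}, they contribute at most $C_*\eps^2\sigma(\Delta)$ to $\int_\Delta\int_0^1\wh w_\omega^2\,\frac{ds}s\,d\sigma$. At the other pairs, $\fint_{\Delta(y,s)}f^2d\sigma\ge c$. By Vitali's lemma we can select such pairs $(y_i,s_i)$, with disjoint balls $\Delta(y_i,s_i)$, so that the boxes $\Delta(y_i,3s_i)\times(0,3s_i)$ contain all of them. We have $\sum_i\sigma(\Delta(y_i,3s_i))\le C\|f\|_{L^2(\sigma)}^2$. The Carleson bound on each box then yields $\|\wh w_\omega\|^2\le C_*\eps^2(1+\|\wh w_\omega\|^2)$. We let $\eps$ decrease to $\|\log k\|_{BMO}$. \qed

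\section{Proof of Lemma \ref{Lmart} on the parallel oscillation}\label{Smart}

By \eqref{V}, the functions $|v|$, $\Theta$ and $\Theta/|v|$ are slow weights when $N\eps$ is small. Fix a surface ball, and rescale it to $\Delta(x_0,1)$.

We use the dyadic cubes of Christ \cite{Ch}. They form nested partitions of $\Gamma$, up to null sets. A cube $Q$ of generation $j$ has diameter at most $C2^{-j}$, contains a surface ball of radius $c2^{-j}$, and has a thin boundary: for some $\gamma'\in(0,1]$,
\begin{equation}\label{thin}
\sigma\big(\{y\in Q:\dist(y,\Gamma\sm Q)\le t2^{-j}\}\big)\le Ct^{\gamma'}\sigma(Q)\qquad\text{for }t>0.
\end{equation}
The first two properties hold with dimensional constants. They imply \eqref{thin}, because each cube has a descendant of comparable size and measure that stays away from its complement. So the constants in \eqref{thin} involve the doubling constant only at scales below $C2^{-j}$. We require that $\eta\le\gamma'/10$.

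Let $Q_0$ be the union of the cubes of generation $1$ that meet $\Delta(x_0,2)$. Set $\cQ_0=\{Q_0\}$, and for $j\ge1$ let $\cQ_j$ be the set of cubes of generation $j$ in $Q_0$. The three properties hold for $Q_0$ too. On $Q_0$, let $\nu_j$ be the conditional expectation of $\nu$ with respect to $\cQ_j$, and let $D_j=\nu_{j+1}-\nu_j$.

\medskip\noindent\textbf{Step 1. The martingale differences are controlled by $w_\nu$.}
Set $\cT'f=\sum_{m\ge0}2^{-m\gamma'/2}\cA_{K2^{-m}}f$. We claim that for $y\in Q\in\cQ_j$ and $2^{-j-2}\le r\le2^{-j+2}$,
\begin{equation}\label{nuv}
|\nu_j(y)-v(y,r)|\le C\,\cT'w_\nu(y,r).
\end{equation}
By \eqref{dec1}, applied to each component, $\nu=E_j\nu+\sum_{m\ge0}\sum_{I\in\cI_{j+m}}u_I$ in $L^1(Q)$. By \eqref{W}, $|E_j\nu-v(y,r)|\le C\cA_Kw_\nu(y,r)$ on $Q$. The integral of $u_I$ over $Q$ vanishes unless the support of $u_I$ meets both $Q$ and $\Gamma\sm Q$. Hence
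\[
\Big|\int_Q\sum_{I\in\cI_{j+m}}u_I\,d\sigma\Big|\le C\int_{Q\cap\{\dist(\cdot,\Gamma\sm Q)\le2^{3-j-m}\}}w_\nu(\cdot,K2^{-m}r)\,d\sigma.
\]
Now \eqref{nuv} follows from the Cauchy-Schwarz inequality and \eqref{thin}.

Since $w_\nu\le\eps|v|$ and $|v|$ is slow, \eqref{nuv} shows that for $2^{-j-1}\le r\le2^{-j}$,
\begin{equation}\label{smalljumps}
|\nu_j(y)-v(y,r)|+|D_j(y)|\le C\,\cT'w_\nu(y,r)\le C\eps|v(y,r)|.
\end{equation}
In particular $|\nu_j|\ge1/C_*$, and $|\nu_j(y)|^{-N-2}\approx|v(y,r)|^{-N-2}$. Therefore
\begin{equation}\label{Y}
Y:=\sum_{j\ge0}\fint_{Q_0}|\nu_j|^{-N-2}|D_j|^2d\sigma\le C\fint_{Q_0}\int_0^1\Big(\frac\Theta{|v|}\,\cT'w_\nu\Big)^2\frac{dr}r\,d\sigma.
\end{equation}
As in Lemma \ref{Lav}, the $\Sup$ of the right-hand side over the initial balls is at most $C\|\Theta\wh w_\nu\|^2$.

\medskip\noindent\textbf{Step 2. A convexity argument.}
Let $F(\xi)=|\xi|^{-N}$ and $n_j=\nu_j/|\nu_j|$. The Hessian of $F$ is
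\[
\nabla^2F(\xi)=N|\xi|^{-N-2}\Big((N+2)\frac{\xi\otimes\xi}{|\xi|^2}-I\Big).
\]
By \eqref{smalljumps}, for $\xi$ in the segment $[\nu_j,\nu_{j+1}]$ we have $|\xi|^{-N-2}\approx|\nu_j|^{-N-2}$ and $\xi/|\xi|=n_j+O(\eps)$. Since $N\eps^2\le1$, Taylor's formula gives
\[
F(\nu_{j+1})-F(\nu_j)-\nabla F(\nu_j)\cdot D_j\ge N|\nu_j|^{-N-2}\big(cN(D_j\cdot n_j)^2-C|D_j|^2\big).
\]
We average over $Q_0$ and sum over $j$. The terms $\nabla F(\nu_j)\cdot D_j$ have mean zero. By Ahlfors regularity the functions $F(\nu_j)$ are uniformly bounded, and they tend to $F(\nu)=1$ almost everywhere. So the left-hand sides add up to $1-F(\nu_0)\le0$. Consequently
\begin{equation}\label{radial}
\sum_{j\ge0}\fint_{Q_0}|\nu_j|^{-N-2}(D_j\cdot n_j)^2\,d\sigma\le CN^{-1}Y.
\end{equation}

\medskip\noindent\textbf{Step 3. We return to $w^\parallel$.}
Set $g_j=|\nu_j|^{-1-N/2}\big(|D_j\cdot n_j|+\eps|D_j|\big)$ on $Q_0$, and $g_j=0$ elsewhere. This function is constant on the cubes of $\cQ_{j+1}$. By \eqref{radial},
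\begin{equation}\label{gj}
\sum_{j\ge0}\|g_j\|^2_{L^2(\sigma)}\le CN^{-1}Y\sigma(Q_0).
\end{equation}

Let $x\in\Delta(x_0,1)$ and $2^{-i-1}<r\le2^{-i}$, with $i\ge0$. Write $n=n(x,r)$. By \eqref{V} and \eqref{smalljumps},
\[
|v(x,r)|^{-1-N/2}\,|D_j\cdot n|\le C(1+|i-j|)\,2^{\eta|i-j|}g_j\qquad\text{on }Q_0\cap\Delta(x,Cr).
\]
For $\psi\in\cF_0(x,r)$ we have $\int\psi\,\nu\cdot n\,d\sigma=\sum_j\int\psi\,D_j\cdot n\,d\sigma$.

If $j\ge i$, we use that $D_j$ has mean zero on each cube of $\cQ_j$, and that $\psi$ oscillates by at most $C2^{i-j}$ on such a cube. In this case we set $g_{ij}=2^{i-j}g_j$.

If $j<i$, the integral vanishes unless $\Delta(x,r)$ meets two cubes of $\cQ_{j+1}$. Then $\Delta(x,r)$ is contained in the set $Z_{ij}$ of points that lie within $2^{1-i}$ of the complement of their cube of $\cQ_{j+1}$. In this case we set $g_{ij}=\1_{Z_{ij}}g_j$.

Altogether,
\[
(\Theta w^\parallel)(x,r)\le C\sum_{j\ge0}(1+|i-j|)\,2^{\eta|i-j|}\fint_{\Delta(x,Cr)}g_{ij}\,d\sigma,
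\]
and $\|g_{ij}\|_{L^2(\sigma)}\le C2^{-\gamma'|i-j|/2}\|g_j\|_{L^2(\sigma)}$ by \eqref{thin}. Averages over balls of a fixed radius are bounded on $L^2(\sigma)$. So Young's inequality for sequences and \eqref{gj} give
\[
(\Theta w^\parallel)(x_0,1)^2+\fint_{\Delta(x_0,1)}\int_0^1(\Theta w^\parallel)^2\,\frac{dr}r\,d\sigma\le CN^{-1}Y.
\]
We take the $\Sup$ over the initial balls and use \eqref{Y}. This proves Lemma \ref{Lmart}. \qed

\end{document}
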